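\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\op}{{\circ}}
\newcommand{\cl}{{\bullet}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title[Schubert calculus of $321$-avoiding permutations]
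{Schubert calculus of $321$-avoiding permutations and their analogues in other types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the product of any two Schubert classes indexed by $321$-avoiding permutations in the equivariant cohomology of the full flag variety. The rule is the type $A$ case of a type-uniform one, which comes from a transition formula for Borel orbit closures on a product of two cominuscule flag varieties. It covers the products treated by Wyser, by Pechenik--Weigandt and by Chen--Fan--Xiong--Yao, as well as the types left open by Wyser. We also show that a rule for a $321$-avoiding times a $4321$-avoiding permutation would be a rule for all Schubert structure constants in type $A$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a complex reductive group with opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. The Schubert classes $S_w=[\overline{B^-wB/B}]$ form a basis of $H_T^*(G/B)$ over $H_T^*(\mathrm{pt})$, and the \textit{structure constants} are defined by
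\[ S_u\cdot S_v=\sum_{w\in W}c_{u,v}^w\,S_w . \]
When $l(w)=l(u)+l(v)$, this is the integer structure constant of ordinary cohomology. In general it is a polynomial in the positive roots with non-negative coefficients \cite{Graham}. Formulas which exhibit this positivity are known only for special families. The following are the closest to this paper.
\begin{itemize}
\item For Grassmannian permutations with a common descent there is the Littlewood--Richardson rule, made equivariant in \cite{KT}. In ordinary cohomology it extends to every cominuscule $G/P$ \cite{TY}.
\item Wyser \cite{Wyser} observed that certain Richardson varieties are orbit closures of a spherical Levi subgroup. Using a theorem of Brion \cite{Brion}, he obtained the ordinary constants for $u,v\in S_{p+q}$ inverse to Grassmannian permutations with descents at $p$ and $q$. Two cases in types $C$ and $D$ are treated in \cite{Wyser-CD}, and two in types $B$ and $D$ are conjectured in \cite{Wyser,Wyser-BD}.
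\item Pechenik and Weigandt \cite{PW} extended Wyser's rule to any two inverse Grassmannian permutations. They also allowed one factor to be ``subjacent'', a special kind of $321$-avoiding permutation.
\item Chen, Fan, Xiong and Yao \cite{CFXY} found the equivariant constants for two inverse Grassmannian permutations, and the ordinary constants when $u$ is $321$-avoiding and $v$ is inverse Grassmannian. They leave the equivariant version of the latter rule open.
\end{itemize}
Other rules, such as those of \cite{Sottile,Huang,KZJ}, go in different directions, and we do not subsume them.

Our main result (Theorem \ref{thm:main}) is a positive rule for the equivariant constant $c_{u,v}^w$ when $u$ and $v$ are \textit{skew} (Definition \ref{def:skew}) and $w$ is arbitrary. In type $A$, the skew elements are exactly the $321$-avoiding permutations. In any type, they include the minimal length representatives of both $W/W_P$ and $W_P\backslash W$ for $P$ cominuscule. Thus one rule covers all of the products listed above, including the case left open in \cite{CFXY}. In particular it is an equivariant Littlewood--Richardson rule for every cominuscule $G/P$. (For earlier work on that problem for isotropic Grassmannians, see \cite{Ikeda,LR,RYY}.)

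The method is as follows. Instead of a Levi subgroup acting on $G/B$, we consider $B$ acting on a product $X$ of two cominuscule flag varieties. Its orbits are indexed by a root-theoretic version of clans. As in Wyser's rule, we attach a clan to $(u,v)$ and let $w$ act on it. For inverse Grassmannian $u$ and $v$, one only has to ask whether the result is the open orbit. For skew $u$ and $v$, one has to expand the class of the resulting orbit closure in the Schubert basis of $X$. We do this with a subtraction-free recursion (Theorem \ref{thm:transition}), so that $c_{u,v}^w$ becomes a weighted count of paths in an explicit graph.

Several ingredients are known. The orbits, their weak order and their resolutions are studied in \cite{RS,Smirnov,AP}. The use of orthogonal sets of roots, and the counting of dimensions by such sets, follow \cite{Panyushev,GM}. We include proofs of these facts in the form we need. Reaching $321$-avoiding permutations as factors of inverse Grassmannian ones is an idea of \cite{PW,CFXY}. Degenerating along one root subgroup at a time goes back to Hirschowitz \cite{Hirschowitz}, and is used in \cite{Graham,Vakil}. Our recursion is modeled on the transition formulas of \cite{LS,HMP}. What we add is the explicit determination of every term of the degeneration on $X$, and the resulting rule.

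Section \ref{sec:orbits} proves the rule, and Section \ref{sec:typeA} reduces it in type $A$ to a short list of moves on strings. In Section \ref{sec:other} we treat the remaining spherical Levi subgroups. We also show there that the hypothesis on $v$ cannot be weakened to $4321$-avoidance without solving the general problem in type $A$.

\section{Preliminaries}
\subsection{Notation}
Let $\Phi\supset\Phi^+$ be the roots of $G$ and of $B$, and let $(\,,)$ be a $W$-invariant inner product. We write $U$ for the unipotent radical of $B$, $e_\ga\in\fg_\ga$ for a root vector, and $\Inv(u)=\{\ga\in\Phi^+\mid u\ga<0\}$. We assume that $G$ has no factor of type $G_2$, where no element other than the identity is skew. Thus root strings have at most three elements.

A character of $T$ is identified with the equivariant class of the origin in the corresponding line. In type $A$, the root $\ga_{ij}=x_i-x_j$ is then written $t_j-t_i$ in the usual notation for double Schubert polynomials.

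Fix a total order $\prec$ on $\Phi^+$ in which roots of smaller height come first. If $I\subseteq\Phi^+$ is an upper set for $\prec$, the root subgroups indexed by $I$ generate a normal subgroup $U_I$ of $B$. We put
\[ H_I=\{(b,bn)\mid b\in B,\ n\in U_I\}\subseteq B\times B. \]

\subsection{Cominuscule Schubert varieties and skew elements}
A rational coweight $\gl$, not necessarily dominant, is \textit{minuscule} if $\pr{\ga}{\gl}\in\{0,\pm1\}$ for all roots $\ga$. The orbit $W\gl$ indexes the $T$-fixed points of a cominuscule flag variety $G/P$. The stabilizer of the point $p_\gl$ has roots $\{\ga\mid\pr{\ga}{\gl}\ge0\}$. The Schubert variety $X_\gl=\overline{Bp_\gl}$ is normal, of dimension
\[ l(\gl)=\#\{\ga\in\Phi^+\mid\pr{\ga}{\gl}=-1\}. \]
Since $l(\gl)+\pr{\rho}{\gl}$ is constant on $W\gl$, where $\rho$ is half the sum of the positive roots, the Schubert divisors of $X_\gl$ are the $X_{s_\ga\gl}$ with $\ga$ simple and $\pr{\ga}{\gl}=-1$.

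\begin{definition}\label{def:skew}
A minuscule coweight $\gl$ is \textbf{adapted} to $u\in W$ if $\pr{\ga}{\gl}=1$ for all $\ga\in\Inv(u)$. The element $u$ is \textbf{skew} if some minuscule coweight is adapted to it.
\end{definition}

For $GL(n,\C)$, we may take $\gl$ to be a string of $0$'s and $1$'s. It is adapted to $u$ when $\gl_i=1$ and $\gl_j=0$ for every inversion $i<j$ of $u$. Such a string exists exactly when no position is both the left end of one inversion and the right end of another, that is, when $u$ avoids $321$.

If $P$ is cominuscule and $u$ is a minimal length representative of $W/W_P$, the dominant coweight defining $P$ is adapted to $u$. If $u$ is a minimal length representative of $W_P\backslash W$, there is an adapted $\gl$ with $u\gl$ antidominant.

\subsection{The weak order and divided differences}
Let $X$ be a product of flag varieties of $G$. The group $W$ acts on $H_T^*(X)$ by ring automorphisms, with $y[Y]=[\dot yY]$. For a simple root $\ga$, let $P_\ga\supset B$ be the minimal parabolic subgroup, and set $\partial_\ga=\ga^{-1}(s_\ga-1)$. If $Y\subseteq X$ is a $B$-stable subvariety, localization on $P_\ga/B$ shows that $\partial_\ga[Y]$ is the pushforward of $[P_\ga\times^BY]$. We say that $\ga$ \textit{raises} $Y$ if $P_\ga Y\ne Y$. Then $\partial_\ga[Y]=d\,[P_\ga Y]$, where $d$ is the degree of $P_\ga\times^BY\to P_\ga Y$. Otherwise $\partial_\ga[Y]=0$. Composing along a reduced word for $w$ defines $\partial_w$.

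\begin{prop}\label{prop:coefficient}
If $\gl$ is adapted to $u$ and $\mu$ is adapted to $v$, then $c_{u,v}^w$ is the coefficient of $[X_{u\gl}\times X_{v\mu}]$ in the Schubert expansion of $\partial_w[X_\gl\times X_\mu]$.
\end{prop}
\begin{proof}
Each $y\in W$ acts as $\sum_wS_w|_y\,\partial_w$ (\cite{KK,Billey}). The matrix $(S_w|_y)$ is triangular with non-zero diagonal, so $y(fg)=y(f)y(g)$ yields the Leibniz rule
\[ \partial_w(fg)=\sum_{u',v'}c_{u',v'}^w\,\partial_{u'}f\cdot\partial_{v'}g. \]
Take for $f$ and $g$ the pullbacks of $[X_\gl]$ and $[X_\mu]$. Now $\partial_\ga[X_\gl]$ is $[X_{s_\ga\gl}]$ if $\pr{\ga}{\gl}=1$, and is $0$ otherwise. So $\partial_{u'}[X_\gl]$ is $[X_{u'\gl}]$ if $\gl$ is adapted to $u'$, and is $0$ otherwise. In the first case $l(u'\gl)=l(u')+l(\gl)$. Hence, if $y$ is the shortest element taking the dominant conjugate of $\gl$ to $\gl$, then $u'y$ is the shortest element taking it to $u'\gl$. Thus $u'\gl$ determines $u'$, and likewise $v'\mu$ determines $v'$.
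\end{proof}

\section{$B$-orbits on a product of two cominuscule flag varieties}\label{sec:orbits}
Fix two $W$-orbits of minuscule coweights, and let $X$ be the product of the corresponding flag varieties. The letters $\gl$ and $\mu$ denote elements of the first and second orbit, and $B$ acts diagonally on $X$.

\subsection{Parametrizing $B\backslash X$}
Let $\Psi=\Psi(\gl,\mu)$ be the set of positive roots $\gb$ with $\pr{\gb}{\gl}=\pr{\gb}{\mu}=-1$.

\begin{definition}
A \textbf{clan} is a triple $\gamma=(\gl,\mu,\Gamma)$, where $\Gamma=\Gamma_\gamma$ is a set of pairwise orthogonal roots in $\Psi(\gl,\mu)$. Its \textbf{diagram} and \textbf{dimension} are
\begin{align*}
D(\gamma)&=\{\gb\in\Psi\setminus\Gamma\mid \gb-\theta\notin\Phi^+\text{ for all }\theta\in\Gamma\},\\
\dim\gamma&=l(\gl)+l(\mu)-|D(\gamma)|.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:roots}
Let $\gamma=(\gl,\mu,\Gamma)$ be a clan.
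\begin{enumerate}
\item Two distinct roots which pair to $-1$ with $\gl$ have non-negative inner product. It is positive if and only if their difference is a root.
\item If $\epsilon$ is a root with $\pr{\epsilon}{\gl}=0$, then $\theta+\epsilon$ is a root for at most one $\theta\in\Gamma$.
\item The span of $\Gamma$ contains no root of $D(\gamma)$, and no negative root which pairs to $-1$ with $\gl$ or with $\mu$.
\item The set $\Gamma$ is obtained by reading $\Psi\setminus D(\gamma)$ in increasing order, and keeping each root which is orthogonal to all roots kept earlier.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum of the two roots is neither a root nor zero, so their inner product is non-negative. If it is positive, the difference is a root. If it is zero, the difference is a reflection of the sum, and so is not a root.

(2) Suppose that $\theta+\epsilon$ and $\theta'+\epsilon$ are roots, with $\theta\ne\theta'$. By (1), $(\epsilon,\theta')=(\theta+\epsilon,\theta')\ge0$, and similarly $(\epsilon,\theta)\ge0$. Hence $(\theta+\epsilon,\theta'+\epsilon)>0$. Then $\theta-\theta'$ is a root, contrary to (1).

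(3) Let $\gb\in\spn\Gamma$ be a root which pairs to $-1$ with $\gl$ or $\mu$. In $\gb=\sum_{\theta\in\Gamma}\frac12\pr{\gb}{\theta^\vee}\theta$, the coefficients are non-negative and add up to $1$. So $\gb\in\Gamma$ or $\gb=\frac12(\theta+\theta')$, and $\gb$ is positive. In the second case, one of the opposite roots $\gb-\theta$ and $\gb-\theta'$ is positive, so $\gb\notin D(\gamma)$.

(4) By (1), each root of $\Psi\setminus D(\gamma)$ outside $\Gamma$ is non-orthogonal to a smaller root of $\Gamma$.
\end{proof}

To a clan $\gamma$ we attach
\[ e=\sum_{\theta\in\Gamma}e_\theta,\qquad p_\gamma=(p_\gl,\exp(e)p_\mu),\qquad O_\gamma=Bp_\gamma,\qquad Y_\gamma=\overline{O_\gamma}. \]
The torus $T_\gamma=(\bigcap_{\theta\in\Gamma}\ker\theta)^\circ$ fixes $p_\gamma$.

\begin{prop}\label{prop:orbits}
The map $\gamma\mapsto O_\gamma$ is a bijection from clans to $B$-orbits on $X$. Moreover:
\begin{enumerate}
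\item $\dim H_Ip_\gamma=\dim\gamma+|I\cap D(\gamma)|$ for each upper set $I$. In particular $\dim O_\gamma=\dim\gamma$, and $Y_\gamma$ is $H_I$-stable if and only if $I\cap D(\gamma)=\emptyset$.
\item All $T_\gamma$-fixed points of $X$ near $p_\gamma$ lie in $O_\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the cell $C=Bp_\gl\times Bp_\mu$. Let $\fb_{i,j}\subseteq\fb$ be the subspace where $\gl$ and $\mu$ have eigenvalues $i$ and $j$. Then $\fb_{-1,-1}$ is abelian, with roots $\Psi$. Write $U$ as a product of root subgroups: first those fixing $p_\gl$, then those indexed by $\Psi$, and then the rest, which fix $p_\mu$. This shows that each orbit in $C$ contains a point $(p_\gl,\exp(a)p_\mu)$ with $a\in\fb_{-1,-1}$. We may conjugate $a$ by the connected group with Lie algebra $\fb_{0,0}$.

Suppose that the support of $a$ is not orthogonal. Let $\gb$ be its smallest root which is non-orthogonal to a smaller root $\theta$ of the support. Then $\epsilon=\gb-\theta$ is a root of $\fb_{0,0}$. By Lemma \ref{lem:roots}(2), conjugating by a suitable $\exp(te_\epsilon)$ removes $\gb$ from the support and changes no smaller coordinate. Repeating this makes the support orthogonal, and $T$ then scales all non-zero coordinates to $1$. So every orbit is some $O_\gamma$.

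Let $\fb_\gl$ and $\fb_\mu$ be the stabilizers of $p_\gl$ and $p_\mu$ in $\fb$. Since $B\times B$ is transitive on $C$, the map $(\xi_1,\xi_2)\mapsto\xi_2-\xi_1$ identifies the normal space to $O_\gamma$ in $C$ at $p_\gamma$ with $\fb/V$, where $V=\fb_\gl+\Ad(\exp e)\fb_\mu$. Now $\operatorname{ad}e$ has bidegree $(-1,-1)$. So $V$ contains every $\fb_{i,j}$ other than $\fb_{-1,-1}$, and
\[ V\cap\fb_{-1,-1}=[e,\fb_{0,0}]+[e,[e,\fb_{1,1}]]=[e,\fb_{0,0}]. \]
Here $[e,\mathfrak t]$ is spanned by the $e_\theta$ with $\theta\in\Gamma$. For a root $\epsilon$ of $\fb_{0,0}$, Lemma \ref{lem:roots}(2) shows that $[e,\fg_\epsilon]$ is zero or a single root space $\fg_{\theta+\epsilon}$. Therefore
\begin{equation}\label{eq:V}
V=\mathfrak t\oplus\bigoplus_{\gb\in\Phi^+\setminus D(\gamma)}\fg_\gb .
\end{equation}
This proves (1). By (1), the orbit determines $D(\gamma)$, and so it determines $\Gamma$ by Lemma \ref{lem:roots}(4).

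The weights of $T_\gamma$ on the normal space to $O_\gamma$ in $X$ are restrictions of roots in $D(\gamma)$ and of negative roots which pair to $-1$ with $\gl$ or $\mu$. None is zero, by Lemma \ref{lem:roots}(3). This proves (2).
\end{proof}

We write $\gamma(\gl,\mu)$ for the clan of the orbit which is dense in $X_\gl\times X_\mu$. Its diagram is empty, so it is computed by applying Lemma \ref{lem:roots}(4) to all of $\Psi$.

\subsection{The weak order on clans}
Let $\gamma=(\gl,\mu,\Gamma)$ be a clan and $\ga$ a simple root. Put $s=s_\ga$, $a=\pr{\ga}{\gl}$ and $b=\pr{\ga}{\mu}$. If $\ga\notin\Gamma$, then $s\gamma=(s\gl,s\mu,s\Gamma)$ is again a clan. We define a clan $\ga\cdot\gamma$ in the following cases.
\begin{enumerate}[(W1)]
\item If $a+b>0$, then $\ga\cdot\gamma=s\gamma$.
\item If $(a,b)=(1,-1)$, then $\ga\cdot\gamma=(s\gl,\mu,\Gamma\cup\{\ga\})$. If $(a,b)=(-1,1)$, then $\ga\cdot\gamma=(\gl,s\mu,\Gamma\cup\{\ga\})$.
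\item If $a=b=0$, and some $\theta\in\Gamma$ has $\theta-\ga\in D(\gamma)$ and $(\theta,\ga)>0$, then $\ga\cdot\gamma=s\gamma$.
\item If $a=b=0$, and some $\theta\in\Gamma$ has $\theta-\ga\in D(\gamma)$ and $(\theta,\ga)=0$, then $\ga\cdot\gamma$ is obtained by replacing $\theta$ with the two roots $\theta\pm\ga$.
\end{enumerate}
Set $d(\ga,\gamma)=1$ in the first three cases and $d(\ga,\gamma)=2$ in the fourth. If no case applies, set $d(\ga,\gamma)=0$ and $\ga\cdot\gamma=\gamma$.

\begin{prop}\label{prop:weak}
The root $\ga$ raises $Y_\gamma$ if and only if $d(\ga,\gamma)\ne0$. In that event,
\[ P_\ga O_\gamma=O_\gamma\cup O_{s\gamma}\cup O_{\ga\cdot\gamma}, \]
the last orbit is dense, and $P_\ga\times^BY_\gamma\to Y_{\ga\cdot\gamma}$ has degree $d(\ga,\gamma)$.
\end{prop}
\begin{proof}
First suppose that $\ga\notin\spn\Gamma$. By Lemma \ref{lem:roots}(3), this holds in (W1)--(W4). The torus $T_\gamma$ has three orbits on $B\backslash P_\ga\cong\bbP^1$, and $Bh\mapsto Bhp_\gamma$ is constant on each. They give $O_\gamma$, $O_{s\gamma}$ and the dense orbit $O'$ of $P_\ga O_\gamma$. If $O'\ne O_\gamma$, the degree is the number of cosets which give $O_\gamma$. This is $2$ if $s\gamma=\gamma$, and $1$ otherwise. It remains to decide when $\ga$ raises $Y_\gamma$, and to identify $O'$.

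Suppose $a+b>0$. A difference of two roots of $\Psi$ is not $\pm\ga$. So $D(s\gamma)$ consists of $sD(\gamma)$, together with $\ga$ if $a=b=1$. Hence $\dim s\gamma=\dim\gamma+1$, and $O'=O_{s\gamma}$.

Suppose $(a,b)=(1,-1)$; the opposite case is similar. No $\theta\pm\ga$ with $\theta\in\Gamma$ is a root, so $e_{\pm\ga}$ commutes with $e$. For some $t\ne0$ we have
\[ \exp(e_{-\ga})p_\gamma=(\exp(te_\ga)p_{s\gl},\exp(e)p_\mu), \]
and this point lies in $O_{\ga\cdot\gamma}$.

Suppose $a+b<0$. If $\ga\notin\Gamma$, then $\gamma=\ga\cdot s\gamma$ by (W1). If $\ga\in\Gamma$, then $\gamma=\ga\cdot(s\gl,\mu,\Gamma\setminus\{\ga\})$ by (W2). In both cases $Y_\gamma$ is $P_\ga$-stable.

Finally, suppose $a=b=0$. Then $e_{-\ga}$ moves $p_\gamma$ within its cell, in the direction $[e_{-\ga},e]$. By \eqref{eq:V} and Lemma \ref{lem:roots}(2), $\ga$ raises $Y_\gamma$ exactly when $\theta-\ga\in D(\gamma)$ for some $\theta\in\Gamma$, which is then unique. Assume that this holds.

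If $(\theta,\ga)\le0$, the $\ga$-string through $\theta$ must be $\theta-\ga,\theta,\theta+\ga$. So $(\theta,\ga)=0$, and the roots $\theta\pm\ga$ are orthogonal. The subgroup $SL_2$ attached to $\ga$ fixes the other summands of $e$, by Lemma \ref{lem:roots}(2). It acts on the three root spaces of the string as on binary quadratic forms, with $e_\theta$ non-degenerate. Diagonalizing this form shows that $O_{\ga\cdot\gamma}\subseteq P_\ga O_\gamma$. Since $s\gamma=\gamma\ne\ga\cdot\gamma$, this orbit is $O'$.

If $(\theta,\ga)>0$, we must show that $\ga$ does not raise $Y_{s\gamma}$. Otherwise $s\theta'-\ga\in D(s\gamma)$ for some $\theta'\in\Gamma$. Then $\theta'+\ga$ is a root, so $\theta'\ne\theta$ by the bound on root strings. By Lemma \ref{lem:roots}(2), $\theta'-\ga$ is not a root, so $(\theta',\ga)<0$. Thus $(\theta-\ga,\theta')>0$, and $\epsilon=\theta-\ga-\theta'$ is a root. It is negative because $\theta-\ga\in D(\gamma)$. The root $-s\epsilon=(s\theta'-\ga)-s\theta$ is negative because $s\theta'-\ga\in D(s\gamma)$. Hence $\epsilon=-\ga$ and $\theta=\theta'$, a contradiction.
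\end{proof}

Fix a reduced expression $w=s_{\ga_k}\cdots s_{\ga_1}$. Put $\gamma_0=\gamma$ and $\gamma_i=\ga_i\cdot\gamma_{i-1}$, and define
\[ w\cdot\gamma=\gamma_k,\qquad d(w,\gamma)=\prod_{i=1}^kd(\ga_i,\gamma_{i-1}). \]
Proposition \ref{prop:weak} gives
\begin{equation}\label{eq:partial}
\partial_w[Y_\gamma]=d(w,\gamma)\,[Y_{w\cdot\gamma}].
\end{equation}

\subsection{The boundary of an orbit closure}
We next list the boundary divisors of $Y_\gamma$, together with their normal weights.

\begin{definition}\label{def:facets}
For a clan $\gamma=(\gl,\mu,\Gamma)$, the multiset $F(\gamma)$ of pairs $(\delta,\eta)$, with $\delta$ a clan and $\eta$ a root, is defined by induction on $\dim\gamma$.
\begin{enumerate}
\item Suppose that $\gl+\mu$ is dominant. Then $F(\gamma)$ has one pair $(\gamma(s_\ga\gl,\mu),\ga)$ for each simple $\ga$ with $\pr{\ga}{\gl}=-1$, and one pair $(\gamma(\gl,s_\ga\mu),\ga)$ for each simple $\ga$ with $\pr{\ga}{\mu}=-1$.
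\item Otherwise, let $\ga$ be the first simple root with $\pr{\ga}{\gl+\mu}<0$, and put $s=s_\ga$. If $\ga\notin\Gamma$, let $\gamma'=s\gamma$ and begin with the pair $(\gamma',\ga)$. If $\ga\in\Gamma$, let $\gamma'=(s\gl,\mu,\Gamma\setminus\{\ga\})$ and begin with the pairs $(\gamma',\ga)$ and $(s\gamma',\ga)$. Then, for each $(\delta,\eta)\in F(\gamma')$, add $d(\ga,\delta)$ copies of $(\ga\cdot\delta,s\eta)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:resolution}
There is a normal projective $B$-variety $Z$ with an equivariant birational morphism $\pi:Z\to Y_\gamma$ having the following property. The multiset $F(\gamma)$ lists the $B$-stable prime divisors $E\subset Z$ not contracted by $\pi$, each $E$ being listed $\deg(\pi|_E)$ times. If $E$ is listed as $(\delta,\eta)$, then $\pi(E)=Y_\delta$, and $T_\delta$ acts by $-\eta$ on the normal line to $E$ at some point $z\in E$ over $p_\delta$.
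\end{lemma}
\begin{proof}
For any such $E$, the points of $E$ over $O_\delta$ form a dense $B$-orbit, finite over $O_\delta$. So $Z$ and $E$ are smooth at these points, and $T_\delta$ fixes those which lie over $p_\delta$.

In case (1) of the definition, $\Psi=\emptyset$ and we take $Z=Y_\gamma=X_\gl\times X_\mu$. The normal line to $X_{s_\ga\gl}$ in $X_\gl$ at $p_{s_\ga\gl}$ has weight $-\ga$. The same holds in the second factor, since $\exp(e)$ commutes with $T_\delta$.

In case (2), $\gamma=\ga\cdot\gamma'$ and $d(\ga,\gamma')=1$. Let $Z'$ be the variety for $\gamma'$, and take $Z=P_\ga\times^BZ'$. Its open subset $P_\ga\times^BO_{\gamma'}$ maps isomorphically onto $P_\ga O_{\gamma'}$. By Proposition \ref{prop:weak}, the $B$-stable divisors of this subset are $O_{\gamma'}$ and, if $\ga\in\Gamma$, also $O_{s\gamma'}$. Each has normal line $\mathfrak p_\ga/\fb$, of weight $-\ga$.

Every other $B$-stable prime divisor is $E=P_\ga\times^BE'$, with $E'$ a $B$-stable prime divisor of $Z'$. It is not contracted exactly when $E'$ is listed, say as $(\delta,\eta)$ with point $z'$, and $\ga$ raises $Y_\delta$. The degree is then multiplied by $d(\ga,\delta)$. In (W1) and (W3), we have $T_{\ga\cdot\delta}=sT_\delta s$, and this torus acts by $-s\eta$ on the normal line at $[\dot s,z']$. That point lies over $Tp_{\ga\cdot\delta}$. In (W2) and (W4), we have $T_{\ga\cdot\delta}=(T_\delta\cap\ker\ga)^\circ$. This torus centralizes the Levi subgroup of $P_\ga$, which contains an $h$ with $hp_\delta=p_{\ga\cdot\delta}$. It acts on the normal line at $[h,z']$ by $-\eta$, which agrees on it with $-s\eta$.
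\end{proof}

For $(\delta,\eta)\in F(\gamma)$ we have $\eta\notin\spn\Gamma_\delta$. Indeed, otherwise there would be $T_\delta$-fixed points near $z$ and outside $E$. They would map to $O_\gamma$, contradicting Proposition \ref{prop:orbits}(2) for $\delta$.

Now let $f\ne0$ be a rational function on $Y_\gamma$ with $f(bp)=\gb(b)f(p)$ for all $b\in B$, where $\gb$ is a character. Suppose that $f\circ\pi$ has order $-m$ along $E$. Its leading term is a non-zero function of degree $-m$ on the normal line at $z$. Comparing weights of $T_\delta$, we get
\begin{equation}\label{eq:m}
\gb\equiv m\,\eta\pmod{\spn\Gamma_\delta}.
\end{equation}
This congruence determines the integer $m=m(\gb;\delta,\eta)$. Pushing forward from $Z$ gives
\begin{equation}\label{eq:div}
\dv f=-\sum_{(\delta,\eta)\in F(\gamma)}m(\gb;\delta,\eta)\,Y_\delta .
\end{equation}

\subsection{The transition formula and the rule}
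Let $\gamma=(\gl,\mu,\Gamma)$ have non-empty diagram, and let $\gb(\gamma)$ be the largest root of $D(\gamma)$. Let $\gamma^+$ be the clan with the same $\gl$ and $\mu$ and with diagram $D(\gamma)\setminus\{\gb(\gamma)\}$. Its existence is part of the next theorem, and it is computed by Lemma \ref{lem:roots}(4).

\begin{theorem}\label{thm:transition}
Let $\gb=\gb(\gamma)$. The clan $\gamma^+$ exists, and \eqref{eq:m} defines an integer $m(\gb;\delta,\eta)$ for each $(\delta,\eta)\in F(\gamma^+)$. In $H_T^*(X)$,
\[ [Y_\gamma]=\gb\,[Y_{\gamma^+}]+\sum_{\substack{(\delta,\eta)\in F(\gamma^+)\\ m(\gb;\delta,\eta)>0}}m(\gb;\delta,\eta)\,[Y_\delta]. \]
The diagram of every clan on the right contains only roots smaller than $\gb$.
\end{theorem}
\begin{proof}
Let $I=\{\ga\succeq\gb\}$ and $J=I\setminus\{\gb\}$. By Proposition \ref{prop:orbits}, $Y_\gamma$ is $H_J$-stable, and $Y^+=\overline{H_Ip_\gamma}$ has dimension $\dim\gamma+1$. Being irreducible and $B$-stable, $Y^+$ is the closure of an orbit $O_{\gamma^+}$, which lies in the same cell as $O_\gamma$. For every upper set $K\supseteq I$ we have $\overline{H_Kp_{\gamma^+}}=\overline{H_Kp_\gamma}$, and so $|K\cap D(\gamma^+)|=|K\cap D(\gamma)|-1$. Thus $D(\gamma^+)=D(\gamma)\setminus\{\gb\}$.

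Identify $H_I/H_J$ with $\A^1$ by $t\mapsto(1,\exp(te_\gb))$. Then $H_I$ acts on $\A^1$ by affine maps, and the diagonal $B$ acts through the character $\gb$. The variety
\[ \{(t,p)\in\A^1\times X\mid(1,\exp(-te_\gb))p\in Y_\gamma\}\cong\A^1\times Y_\gamma \]
is $H_I$-stable. Let $\mathcal G$ be its closure in $\bbP^1\times X$, so that $\mathcal G$ projects onto $Y^+$.

The set of $t\in\A^1$ with $(t,p_\gamma)\in\mathcal G$ is $T_\gamma$-stable and contains $0$. It is not all of $\A^1$, since $H_Ip_\gamma\not\subseteq Y_\gamma$. As $\gb\notin\spn\Gamma$, it is $\{0\}$. Because $H_Ip_\gamma$ is open in $Y^+$, the projection $\mathcal G\to Y^+$ is birational.

The coordinate $t$ therefore defines a rational function $f$ on $Y^+$, with $f(bp)=\gb(b)f(p)$ and
\[ \dv f=Y_\gamma-\mathcal G_\infty . \]
Here $\mathcal G_\infty$ is the fiber over $\infty$, viewed as an effective cycle on $X$. Its components are $H_I$-stable, so by Proposition \ref{prop:orbits}(1) their diagrams avoid $I$. In particular, none of them is $Y_\gamma$.

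Apply Lemma \ref{lem:resolution} to $\gamma^+$. The rational map $Z\dashrightarrow\mathcal G$ is defined at the generic point of each divisor $E$. So if $f$ vanishes along a listed divisor $E$, then $\pi(E)=Y_\gamma$, and if $f$ has a pole along $E$, then $\pi(E)$ is a component of $\mathcal G_\infty$. By \eqref{eq:div}, $\mathcal G_\infty$ is the sum in the statement. Finally $[\dv f]=\gb\,[Y^+]$, since $f$ is an equivariant rational map to the line of weight $\gb$.
\end{proof}

\begin{definition}
The \textbf{transition graph} is the directed graph on clans with the following edges. If $D(\gamma)=\emptyset$, no edge leaves $\gamma$. Otherwise there are
\begin{itemize}
\item one edge $\gamma\to\gamma^+$, of weight $\gb(\gamma)$;
\item $m$ edges $\gamma\to\delta$, of weight $1$, for each $(\delta,\eta)\in F(\gamma^+)$ with $m=m(\gb(\gamma);\delta,\eta)>0$.
\end{itemize}
The weight $\wt(\mathsf p)$ of a path $\mathsf p$ is the product of the weights of its edges.
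\end{definition}

By Theorem \ref{thm:transition}, a path has at most $|\Phi^+|$ edges, and its weight is a product of distinct positive roots. We can now state the rule.

\begin{theorem}\label{thm:main}
Let $u,v\in W$ be skew, with adapted coweights $\gl$ and $\mu$, and let $\gamma=\gamma(\gl,\mu)$. Then for every $w\in W$,
\[ c_{u,v}^w=d(w,\gamma)\sum_{\mathsf p}\wt(\mathsf p), \]
where $\mathsf p$ runs over the paths from $w\cdot\gamma$ to $\gamma(u\gl,v\mu)$ in the transition graph. In particular, if $l(w)=l(u)+l(v)$, then $c_{u,v}^w$ is $d(w,\gamma)$ times the number of such paths.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:coefficient} and \eqref{eq:partial}, $c_{u,v}^w$ is $d(w,\gamma)$ times the coefficient of $[X_{u\gl}\times X_{v\mu}]$ in $[Y_{w\cdot\gamma}]$. Apply Theorem \ref{thm:transition} repeatedly. The process stops at the clans with empty diagram, and their orbit closures are exactly the products of Schubert varieties. This gives the formula. If $l(w)=l(u)+l(v)$ and $d(w,\gamma)\ne0$, the two ends of a path have the same dimension, so all of its edges have weight $1$.
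\end{proof}

\begin{example}
In type $C_2$, with simple roots $\ga_1=x_1-x_2$ and $\ga_2=2x_2$, take $u=v=s_2$, $w=s_1s_2$ and $\gl=\mu=(\frac12,\frac12)$. Then $w\cdot\gamma=(w\gl,w\gl,\emptyset)$, with diagram $\{\ga_1,2x_1\}$. The target clan is $\delta=(s_2\gl,s_2\gl,\{2x_2\})$, and $F((w\cdot\gamma)^+)$ contains $(\delta,\ga_1)$. Since $2x_1\equiv2\ga_1$ modulo $x_2$, there are two edges $w\cdot\gamma\to\delta$. There are no other paths, so $c_{u,v}^w=2$.
\end{example}

\section{The rule in type $A$}\label{sec:typeA}
Let $G=GL(n,\C)$, so that $X$ is a product of two Grassmannians. We write a clan as a string of $n$ symbols. Position $i$ carries $+$ if $(\gl_i,\mu_i)=(1,0)$, and $-$ if $(\gl_i,\mu_i)=(0,1)$. We call $i$ an \textit{opener} if $(\gl_i,\mu_i)=(0,0)$, and a \textit{closer} if $(\gl_i,\mu_i)=(1,1)$. For each $\ga_{ij}\in\Gamma$, the opener $i$ and the closer $j$ are \textit{mates}, and carry the same natural number. An unmatched opener is written $\op$, and its mate is taken to be $+\infty$. An unmatched closer is written $\cl$, and its mate is taken to be $-\infty$. The strings without $\op$ and $\cl$ are the clans of \cite{Wyser}.

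The definitions of Section \ref{sec:orbits} read as follows.
\begin{itemize}
\item The diagram consists of the $\ga_{ij}$, $i<j$, such that $i$ is an opener with mate greater than $j$, and $j$ is a closer with mate less than $i$.
\item The clan $\gamma(\gl,\mu)$ matches openers with closers as one matches parentheses.
\item The reflection $s_i$ turns opposite signs in positions $i,i+1$ into a matched pair. It interchanges the two symbols if they are a closer followed by a sign or an opener, or a sign followed by an opener. It also interchanges two openers, or two closers, if the mate of $i$ is less than the mate of $i+1$. In these cases $d=1$, and in all others $d=0$.
\item If $\gb(\gamma)=\ga_{ij}$, then $\gamma^+$ is obtained by matching $i$ with $j$. If both former mates are finite, they are matched with each other. If only one is finite, it becomes unmatched.
\end{itemize}

The recursion of Definition \ref{def:facets} can be replaced by local moves. They are familiar from the closure order on clans \cite{Wyser-Bruhat,Smirnov}.

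\begin{prop}\label{prop:moves}
In type $A$, there is at most one edge of weight $1$ from $\gamma$ to $\delta$. There is one exactly when $\dim\delta=\dim\gamma$ and $\delta$ is obtained from $\gamma^+$ by one of the following replacements. The symbols need not be adjacent, and on each left side the pair labeled $1$ is $\gb(\gamma)$.
\[
\begin{array}{ll}
11\to\pl\mi\text{ or }\mi\pl, & 1\op1\to11\op,\\
1\pl1\to11\pl\text{ or }\pl11, & 1\cl1\to\cl11,\\
1\mi1\to11\mi\text{ or }\mi11, & 1221\to1212,\\
1\pl\mi1\text{ or }1\mi\pl1\to1122,\qquad & 1212\text{ or }2121\to1122.
\end{array}
\]
\end{prop}
\begin{proof}
Let $\gb=\gb(\gamma)$, and let $f$ be as in the proof of Theorem \ref{thm:transition}. The number of edges is the order of the pole of $f$ along $Y_\delta$. By \eqref{eq:m}, we may assume that $\dim\delta=\dim\gamma$ and $\gb\notin\spn\Gamma_\delta$. The last condition holds after each of the listed moves.

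Let $S=(T_\delta\cap\ker\gb)^\circ$, and let $L$ be its centralizer. The component $X'$ of $X^S$ through $p_\delta$ is a product of two cominuscule flag varieties of $L$. Clans for $L$ on $X'$ are also clans for $G$. So by Proposition \ref{prop:orbits}, the $(B\cap L)$-orbits on $X'$ are the non-empty intersections of $X'$ with $B$-orbits.

Suppose that $Y_\delta\subset Y_{\gamma^+}$. Choose a $T_\delta$-stable slice $\Sigma$ transverse to $O_\delta$ at $p_\delta$. Near $p_\delta$, the intersection $\Sigma\cap Y_{\gamma^+}$ is a reduced curve, and the order of $f$ along $Y_\delta$ is its order on this curve at $p_\delta$. On each component of the curve, $f$ is $S$-invariant, and it is non-constant because $\gb$ is non-trivial on $T_\delta$. So $S$ fixes the curve pointwise. The curve thus lies in $\Sigma^S$, which is a slice to $O_\delta\cap X'$ in $X'$. It follows that $O_\delta\cap X'$ is a divisor in the closure of $O_{\gamma^+}\cap X'$, and that $f$ has the same order along it. Conversely, such an inclusion in $X'$ implies $Y_\delta\subset Y_{\gamma^+}$. We may therefore replace $G$ by $L$.

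The blocks of $L$ are the connected components of the graph with edges $\Gamma_\delta\cup\{\gb\}$. On a block not containing $\gb$, the clan $\delta$ is already the open orbit, so it agrees with $\gamma^+$. The block containing $\gb$ has $2$, $3$ or $4$ positions, on which $\delta$ has $0$, $1$ or $2$ pairs respectively. On that block $\gamma^+$ has at least one pair, since $\gb\in\Gamma_{\gamma^+}$ by Lemma \ref{lem:roots}(4).

With three positions, $\gamma^+$ and $\delta$ have the same unmatched symbol. With four, $\gamma^+$ contains no $\cl$, since the two planes given by $p_\delta$ are transverse. Comparing dimensions leaves the cases in the table below. In each of them, Definition \ref{def:facets} gives exactly one pair $(\delta,\eta)$ in $F(\gamma^+)$, and $\eta$ is shown modulo $\spn\Gamma_\delta$.
\[
\begin{array}{c|c|c||c|c|c}
\gamma^+&\delta&\eta&\gamma^+&\delta&\eta\\ \hline
11&\pl\mi,\ \mi\pl&\ga_{12}&1\cl1&\cl11&\ga_{12}\\
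11&\op\cl&-\ga_{12}&\op11&1\op1&-\ga_{23}\\
1{\pm}1&{\pm}11&\ga_{12}&11\cl&1\cl1&-\ga_{12}\\
1{\pm}1&11{\pm}&\ga_{23}&1{\pm}{\mp}1,\ 1212&1122&\ga_{23}\\
1\op1&11\op&\ga_{23}&1221&1212&\ga_{12}
\end{array}
\]
By \eqref{eq:m}, $m=-1$ in the three cases where $\eta$ is shown as negative, and in the last case when $\gb$ is the inner pair. In all other cases $m=1$. These are the listed moves.
\end{proof}

\begin{example}
Let $u=v=315264$, which is neither Grassmannian nor inverse Grassmannian, and let $w=624351=s_3s_1s_2s_3s_4s_5s_4s_3s_2s_1$. Take $\gl=\mu=101010$, so that $u\gl=001011$. Then
\[ \gamma=\cl1122\op,\qquad w\cdot\gamma=\op1212\cl,\qquad d(w,\gamma)=1,\qquad\gamma(u\gl,v\mu)=122331. \]
The table shows all edges which can be reached from $w\cdot\gamma$.
\[
\begin{array}{c|c|c|l}
\delta&\gb(\delta)&\delta^+&\text{ends of the edges of weight }1\\ \hline
\op1212\cl&\ga_{16}&123231&123132,\ \ 123213\\
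123132&\ga_{24}&123231&122331,\ \ 1\pl2\mi21,\ \ 1\mi2\pl21\\
123213&\ga_{35}&123231&122331,\ \ 12\pl2\mi1,\ \ 12\mi2\pl1\\
123231&\ga_{34}&123321&12\pl\mi21,\ \ 12\mi\pl21
\end{array}
\]
Two paths end at $122331$, so $c_{u,v}^w=2$. The coweight $\mu$ is also adapted to $v'=415263$, and $\gamma(u\gl,v'\mu)=12\pl\mi21$. Three paths end there, and they give $c_{u,v'}^w=\ga_{16}+\ga_{24}+\ga_{35}$.
\end{example}

\section{Remarks on Other Cases}\label{sec:other}
\subsection{Spherical Levi subgroups}
For the elements considered by Wyser, the sum over paths disappears in ordinary cohomology.

\begin{cor}\label{cor:levi}
Let $P$ and $Q$ be cominuscule, and let $u$ and $v$ be minimal length representatives of $W_P\backslash W$ and $W_Q\backslash W$. Choose adapted $\gl$ and $\mu$ with $u\gl$ and $v\mu$ antidominant. If $l(w)=l(u)+l(v)$, then $c_{u,v}^w=d(w,\gamma(\gl,\mu))$.
\end{cor}
\begin{proof}
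The target $\gamma(u\gl,v\mu)$ is the open orbit. If $d(w,\gamma(\gl,\mu))\ne0$, then $w\cdot\gamma(\gl,\mu)$ has dimension $\dim X$. So it is the open orbit too, and the only path is the empty one.
\end{proof}

In types $A$, $D$ and $E$, case (W4) never occurs, so these constants are $0$ or $1$. For the quadric in type $B$, we always have $|\Gamma|\le2$. Since (W4) takes $|\Gamma|$ from $1$ to $2$ and no step decreases it, the constants are $0$, $1$ or $2$. We thus obtain rules of the form predicted in \cite[\S4.1]{Wyser}, although we have not translated them into the symmetric clans of \cite{Wyser-BD}.

By the classification in \cite{Brundan}, a proper spherical Levi subgroup of a simple group comes from a cominuscule parabolic, with two exceptions. These are $GL(n,\C)\subset SO(2n+1,\C)$ and $\C^*\times Sp(2n-2,\C)\subset Sp(2n,\C)$, the two cases left open in \cite[\S4.2]{Wyser}. Both become cominuscule for the dual root system, so they follow from the well-known proportionality of Schubert classes in types $B$ and $C$. Explicitly, identify $\ga^\vee$ with $2\ga/(\ga,\ga)$, and put $\kappa_w=\prod_{\ga\in\Inv(w)}2/(\ga,\ga)$. By the formula of \cite{Billey}, passing to the dual root system multiplies $S_w|_y$ by $\kappa_w$. It therefore multiplies $c_{u,v}^w$ by $\kappa_u\kappa_v/\kappa_w$. So Theorem \ref{thm:main} also computes $c_{u,v}^w$ when $u$ and $v$ are both skew for the dual root system, and all spherical Levi subgroups are covered.

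\subsection{Longer decreasing subsequences}
One would like to drop the hypothesis on one of the two factors. We do not know how to do so, and the next result shows that even a small step in this direction contains the whole problem in type $A$. The construction is of a kind familiar from the representation theory of quivers. Write $\bar c_{u,v}^w$ for the structure constants of ordinary cohomology.

\begin{theorem}\label{thm:universal}
Given $u,v,w\in S_n$, define $\tilde u,\tilde v,\tilde w\in S_{3n}$ by listing their values at $3i-2$, $3i-1$, $3i$ for $i=1,\dots,n$:
\begin{align*}
\tilde u&:\ 2i-1,\ \ 2i,\ \ 2n+i;\\
\tilde v&:\ i,\ \ n+i,\ \ 2n+i;\\
\tilde w&:\ n+1-u(i),\ \ 2n+1-v(i),\ \ 2n+w(i).
\end{align*}
Then $\bar c_{u,v}^w=\bar c_{\tilde u,\tilde v}^{\tilde w}$. Here $\tilde u$ is inverse Grassmannian, and $\tilde v^{-1}$ has at most two descents. In particular, $\tilde u$ avoids $321$ and $\tilde v$ avoids $4321$.
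\end{theorem}
\begin{proof}
For a flag $E_\bullet$, let $\Omega_y(E_\bullet)$ be the Schubert cell of dimension $l(y)$. By Kleiman transversality, $\bar c_{u,v}^w$ is the number of points of
\begin{equation}\label{eq:triple}
\Omega_{w_0u}(A^1_\bullet)\cap\Omega_{w_0v}(A^2_\bullet)\cap\Omega_w(A^3_\bullet)
\end{equation}
for general flags if that set is finite, and is $0$ otherwise. The same is true if some of the cells are replaced by their closures.

Take in $\C^{3n}$ a general subspace $K$ of dimension $n$, a general pair $K_1\subset K_2$ of dimensions $n$ and $2n$, and a general flag $E_\bullet$. The descents of $\tilde u$ and $\tilde v$ are at multiples of $3$. The descents of $\tilde u^{-1}$ lie in $\{2n\}$, and those of $\tilde v^{-1}$ lie in $\{n,2n\}$. So $\bar c_{\tilde u,\tilde v}^{\tilde w}$ counts, in the same sense, the flags $\tilde F_\bullet\in\Omega_{\tilde w}(E_\bullet)$ such that for all $i$,
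\[ \dim(\tilde F_{3i}\cap K)\ge i,\qquad\dim(\tilde F_{3i}\cap K_1)\ge i,\qquad\dim(\tilde F_{3i}\cap K_2)\ge2i. \]

We have $\C^{3n}=V_1\oplus V_2\oplus V_3$, with $V_1=E_n$, $V_2=E_{2n}\cap K_2$ and $V_3=K_1$. Use $K$ to identify each $V_k$ with $\C^n$, so that $K$ is the diagonal. Then $E_\bullet$ induces flags $A^1_\bullet,A^2_\bullet,A^3_\bullet$ on the three summands. Every triple of flags can arise in this way, so this triple is general.

The cell condition gives $\dim(\tilde F_{3i}\cap E_n)=i$ and $\dim(\tilde F_{3i}\cap E_{2n})=2i$. Together with the conditions on $K_1$ and $K_2$, this shows that $\tilde F_{3i}$ meets each $V_k$ in dimension at least $i$. So $\tilde F_{3i}$ is the direct sum of these three intersections, each of dimension $i$. The condition on $K$ forces them to be equal. Thus $\tilde F_{3i}=F_i\oplus F_i\oplus F_i$ for a flag $F_\bullet$ in $\C^n$. Conversely, subspaces of this form satisfy the three inequalities.

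Since $\tilde w$ increases on each block of three positions, $\Omega_{\tilde w}(E_\bullet)$ maps bijectively onto a Schubert cell of partial flags $(\tilde F_3,\tilde F_6,\dots)$. The partial flag $(F_i\oplus F_i\oplus F_i)_i$ lies in that cell exactly when $F_\bullet$ lies in \eqref{eq:triple}. Hence the two intersections are in bijection.
\end{proof}

Two other extensions remain open. We have not treated the spherical products $G/P\times G/Q$ in which a factor is not cominuscule, beyond those reached by duality above. We also do not know a $K$-theoretic version of Theorem \ref{thm:main}.

\begin{thebibliography}{CFXY26}
\bibitem[AP16]{AP} P. Achinger and N. Perrin, \textit{Spherical multiple flags}, Adv. Stud. Pure Math. \textbf{71} (2016), 53--74.
\bibitem[Bil99]{Billey} S. Billey, \textit{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999).
\bibitem[Bri01]{Brion} M. Brion, \textit{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001).
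\bibitem[Bru98]{Brundan} J. Brundan, \textit{Dense orbits and double cosets}, in Algebraic groups and their representations, Kluwer, 1998.
\bibitem[CFXY26]{CFXY} Y. Chen, N. J. Y. Fan, R. Xiong and M. Yao, \textit{Equivariant Schubert calculus for inverse Grassmannian permutations}, arXiv:2607.16797.
\bibitem[GM20]{GM} J. Gandini and A. Maffei, \textit{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, J. Eur. Math. Soc. \textbf{22} (2020).
\bibitem[Gra01]{Graham} W. Graham, \textit{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001).
\bibitem[HMP18]{HMP} Z. Hamaker, E. Marberg and B. Pawlowski, \textit{Transition formulas for involution Schubert polynomials}, Selecta Math. \textbf{24} (2018).
\bibitem[Hir84]{Hirschowitz} A. Hirschowitz, \textit{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris \textbf{298} (1984).
\bibitem[Hua23]{Huang} D. Huang, \textit{Schubert products for permutations with separated descents}, Int. Math. Res. Not. (2023).
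\bibitem[Ike]{Ikeda} T. Ikeda, \textit{Equivariant Littlewood--Richardson rule of isotropic Grassmannians}, symposium note, Hokkaido University.
\bibitem[KT03]{KT} A. Knutson and T. Tao, \textit{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. \textbf{119} (2003).
\bibitem[KZJ23]{KZJ} A. Knutson and P. Zinn-Justin, \textit{Schubert puzzles and integrability III: separated descents}, preprint, 2023.
\bibitem[KK86]{KK} B. Kostant and S. Kumar, \textit{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).
\bibitem[LS85]{LS} A. Lascoux and M.-P. Sch\"utzenberger, \textit{Schubert polynomials and the Littlewood--Richardson rule}, Lett. Math. Phys. \textbf{10} (1985).
\bibitem[LR14]{LR} C. Li and V. Ravikumar, \textit{Equivariant Pieri rules for isotropic Grassmannians}, arXiv:1406.4680.
\bibitem[Pan17]{Panyushev} D. Panyushev, \textit{On the orbits of a Borel subgroup in abelian ideals}, Transform. Groups \textbf{22} (2017).
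\bibitem[PW24]{PW} O. Pechenik and A. Weigandt, \textit{An inverse Grassmannian Littlewood--Richardson rule and extensions}, Forum Math. Sigma \textbf{12} (2024).
\bibitem[RS90]{RS} R. W. Richardson and T. A. Springer, \textit{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990).
\bibitem[RYY20]{RYY} C. Robichaux, H. Yadav and A. Yong, \textit{The A$\cdot$B$\cdot$C$\cdot$Ds of Schubert calculus}, S\'em. Lothar. Combin. \textbf{85} (2020), B85a.
\bibitem[Smi07]{Smirnov} E. Smirnov, \textit{Bruhat order for two subspaces and a flag}, arXiv:0704.3061.
\bibitem[Sot96]{Sottile} F. Sottile, \textit{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier \textbf{46} (1996).
\bibitem[TY09]{TY} H. Thomas and A. Yong, \textit{A combinatorial rule for (co)minuscule Schubert calculus}, Adv. Math. \textbf{222} (2009).
\bibitem[Vak06]{Vakil} R. Vakil, \textit{A geometric Littlewood--Richardson rule}, Ann. of Math. \textbf{164} (2006).
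\bibitem[Wys11]{Wyser-CD} B. J. Wyser, \textit{$K$-orbits on $G/B$ and Schubert constants for pairs of signed shuffles in types $C$ and $D$}, arXiv:1109.2574.
\bibitem[Wys12]{Wyser} B. J. Wyser, \textit{Schubert calculus of Richardson varieties stable under spherical Levi subgroups}, arXiv:1209.0739.
\bibitem[Wys13]{Wyser-BD} B. J. Wyser, \textit{Some conjectures regarding certain Schubert structure constants in Lie types $B$ and $D$}, arXiv:1302.3157.
\bibitem[Wys16]{Wyser-Bruhat} B. J. Wyser, \textit{The Bruhat order on clans}, J. Algebraic Combin. \textbf{44} (2016).
\end{thebibliography}

\end{document}
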